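\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}

\title[Sudler products and the average size of partial quotients]{On Sudler products and the average size of partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha=[0;a_1,a_2,\ldots]$ be irrational and $P_N(\alpha)=\prod_{r=1}^N2|\sin\pi r\alpha|$. Hauke proved that $\liminf P_N(\alpha)=0$ and $\limsup P_N(\alpha)/N=\infty$ if $a_n\gs7$ infinitely often. We obtain the same conclusion whenever $a_{n+1}+\dots+a_{n+\ell}\gs(158\ell+40)/29$ for infinitely many $n$, with arbitrary lengths $\ell$; the case $\ell=1$ is Hauke's theorem. The result is quantitative, and gives polynomial decay along a subsequence as soon as the upper mean of the partial quotients exceeds $158/29$. We prove that $158/29$ is optimal, the extremal example being a quadratic irrational of period length $29$. We also confirm Hauke's conjecture that the threshold $7$ is optimal for every period length $\ell\gs4$.
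\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

The Sudler products of an irrational number $\alpha$ are
\[
P_N(\alpha):=\prod_{r=1}^N2|\sin\pi r\alpha|,\qquad N\gs0.
\]
They depend only on $\alpha$ modulo $1$, so we take $\alpha=[0;a_1,a_2,\ldots]$ throughout. Their study goes back to Erd\H{o}s and Szekeres \cite{ES} and Sudler \cite{Su}. We ask which conditions on the partial quotients force
\begin{equation}\label{main}
\liminf_{N\to\infty}P_N(\alpha)=0,\qquad\limsup_{N\to\infty}\frac{P_N(\alpha)}{N}=\infty,
\end{equation}
and we write $\mathcal S$ for the set of $\alpha$ with $\liminf_{N\to\infty}P_N(\alpha)>0$.

Lubinsky \cite{Lu} proved that all elements of $\mathcal S$ are badly approximable, and Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} proved that $[0;\overline1]\in\mathcal S$. By work of Aistleitner, Technau and Zafeiropoulos \cite{ATZ}, $[0;\overline b]\in\mathcal S$ exactly when $b\ls5$. After a result of Grepstad, Neum\"uller and Zafeiropoulos \cite{GNZ} on quadratic irrationals, Hauke \cite{Ha} established \eqref{main} for every $\alpha$ with $\limsup a_n\gs7$. He also showed that $[0;\overline{6,5,5}]\in\mathcal S$ and $[0;\overline{6,5}]\notin\mathcal S$. In the other direction, Gayfulin and Hauke \cite{GH} proved that $\limsup a_n\ls3$ implies $\alpha\in\mathcal S$.

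These results concern the largest partial quotient that occurs infinitely often. When the partial quotients are large, however, the extreme values of $P_N$ are governed by their \emph{sum}. Building on Bettin and Drappeau \cite{BD}, Aistleitner and Borda \cite{AB} showed that
\[
\log\max_{0\ls N<q_n}P_N(\alpha)=0.1615\ldots\cdot(a_1+\dots+a_n)+\mathcal O(A_n+n\log A_n),
\]
where $q_n$ is the $n$-th convergent denominator and $A_n=1+\max_{k\ls n}a_k$. Near the transition, the error term here is as large as the main term. In this paper we determine how large the partial quotients have to be on average for \eqref{main} to follow.

\begin{thm}\label{thm_window}
Let $\alpha=[0;a_1,a_2,\ldots]$ be irrational. Assume that for infinitely many $n$ there is an $\ell=\ell(n)\gs1$ with
\[
a_{n+1}+\dots+a_{n+\ell}\gs\frac{158\,\ell+40}{29}.
\]
Then \eqref{main} holds.
\end{thm}

For $\ell=1$ the hypothesis reads $a_{n+1}\gs7$, so Theorem \ref{thm_window} contains \cite[Theorem 1]{Ha}. The proof in \cite{Ha} is computer-assisted. In our argument, the only numerical input for that case is the inequality $2\sin(\pi/7)\,e^{\gamma/7}<1$.

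Theorem \ref{thm_window} follows from an estimate that is uniform in $\alpha$. Put $\kappa:=158/29=5.448\ldots$ and
\[
X_n(\alpha):=\max_{\mathcal I}\sum_{I\in\mathcal I}\Big(\sum_{k\in I}(a_k-\kappa)-\frac{39}{29}\Big),
\]
where $\mathcal I$ runs over all families, possibly empty, of disjoint intervals in $\{1,\dots,n\}$.

\begin{thm}\label{thm_rate}
There is an absolute constant $c>0$ such that for all irrational $\alpha$ and all $n\gs1$,
\[
\min_{0\ls N<q_n}P_N(\alpha)\ls e^{-cX_n(\alpha)},\qquad\max_{0\ls N<q_n}P_N(\alpha)\gs c\,q_n\,e^{cX_n(\alpha)}.
\]
In particular, if
\[
\limsup_{n\to\infty}\frac{a_1+\dots+a_n}{n}>\frac{158}{29},
\]
then there is an $\eta>0$ such that each of the inequalities $P_N(\alpha)<N^{-\eta}$ and $P_N(\alpha)>N^{1+\eta}$ holds for infinitely many $N$.
\end{thm}

The next theorem shows that $158/29$ cannot be lowered. We regard strings of partial quotients as words, with exponents denoting repetition, and set
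\[
W_m:=(65)^m5,\qquad\text{so that}\quad W_1=655,\quad W_2=65655,\quad\ldots
\]

\begin{thm}\label{thm_positive}
Assume that $a_1a_2a_3\ldots$ is a concatenation of the words $5,W_1,\dots,W_5$ in which every $W_5$ is immediately preceded by $W_4W_4$. Then
\[
\inf_{N\gs0}P_N(\alpha)\gs\frac34,\qquad\limsup_{N\to\infty}\frac{P_N(\alpha)}N<\infty.
\]
\end{thm}

This applies to
\[
\alpha^*:=[0;\overline{W_4W_4W_5}],
\]
whose period has length $29$ and sum $158$. Hence Theorem \ref{thm_window} is false for every slope below $158/29$, whatever additive constant is used. We collect the consequences.

\begin{cor}\label{cor}
\begin{enumerate}[(i)]
\item We have
\[
\max_{\alpha\in\mathcal S}\,\limsup_{n\to\infty}\frac{a_1+\dots+a_n}n=\frac{158}{29},\qquad
\max_{\alpha\in\mathcal S}\,\limsup_{n\to\infty}(a_1\cdots a_n)^{1/n}=5^{16/29}\,6^{13/29}.
\]
A quadratic irrational in $\mathcal S$ attains the first maximum only if it has the same period as $\alpha^*$.
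\item For $\ell\gs1$ let $M_\ell:=\max_{\alpha\in\mathcal S}\limsup_{n\to\infty}(a_{n+1}+\dots+a_{n+\ell})$. Then
\[
\Big\lceil\frac{158\,\ell}{29}\Big\rceil\ls M_\ell\ls\Big\lfloor\frac{158\,\ell+39}{29}\Big\rfloor.
\]
The two bounds agree for $18$ of the $29$ residue classes of $\ell$ modulo $29$, and differ by $1$ for the others.
\item Let $K_\ell$ be the least $K$ such that no quadratic irrational with minimal period length $\ell$ and $\limsup a_n\gs K$ lies in $\mathcal S$. Then $K_\ell=7$ for every $\ell\gs3$.
\end{enumerate}
\end{cor}

Part (iii) was proved for $\ell=3$ and conjectured for $\ell\gs4$ in \cite{Ha}.

The proofs use an exact decomposition of $P_N$ into values of the double sine function. It is a finite form of Shintani's product formula \cite{Sh} (see also \cite{Ko}), and is close in spirit to the reciprocity formulae of \cite{BD}. From \cite{ATZ,Ha} we take the log-concavity of shifted Sudler products, and the idea of testing integers with long strings of Ostrowski digits $1$. The main new step is to choose one digit at random, in such a way that the shift passed on to the lower digits has mean zero. This removes the influence of all earlier partial quotients (Lemma \ref{rounding}), and it allows the gains from separate places to be added without any error term (Proposition \ref{adding}).

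\subsection{Directions for further research}
\begin{itemize}
\item For $11$ residue classes of $\ell$, Corollary \ref{cor} leaves two possible values of $M_\ell$. We do not decide between them. Doing so seems to require a version of Theorem \ref{thm_positive} that admits partial quotients below $5$.
\item One may ask for the analogous thresholds for $\limsup(\log q_n)/n$ and for the Lagrange constant $\limsup(q\|q\alpha\|)^{-1}$. We expect $\alpha^*$ to be extremal for the first, but not for the second.
\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec_pre} contains the decomposition, together with the estimates behind all numerical values in the paper. Theorems \ref{thm_window} and \ref{thm_rate} are proved in Section \ref{sec_upper}. Theorem \ref{thm_positive} is proved in Section \ref{sec_lower}, independently of Section \ref{sec_upper}, and Corollary \ref{cor} is deduced in Section \ref{sec_cor}.

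\section{Prerequisites}\label{sec_pre}

\subsection{Notation}
We write $\|x\|$ for the distance from $x$ to $\mathbb Z$, $\gamma$ for Euler's constant, $B_j$ for the Bernoulli polynomials, and $\psi=\Gamma'/\Gamma$. The even part of $\log\Gamma(1+w)$ is
\[
\sigma(w):=\frac12\log\frac{\pi w}{\sin\pi w}=\sum_{j\gs1}\frac{\zeta(2j)}{2j}w^{2j}=\int_0^\infty\frac{\cosh wt-1}{t(e^t-1)}\,dt,\qquad|w|<1.
\]

\subsection{Continued fractions}
Let $p_k/q_k$ be the convergents of $\alpha$, with $q_{-1}=0$ and $q_0=1$. We put
\[
x_k:=[0;a_k,a_{k+1},\ldots],\qquad\delta_k:=(-1)^k(q_k\alpha-p_k)=x_1\cdots x_{k+1},\qquad\delta_{-1}:=1.
\]
We will use the standard facts
\begin{equation}\label{cf}
a_kq_{k-1}=q_k-q_{k-2},\qquad a_k\delta_{k-1}=\delta_{k-2}-\delta_k,\qquad\min_{0<r<q_{k+1}}\|r\alpha\|=\delta_k\qquad(k\gs1).
\end{equation}
A \emph{digit sequence} is a sequence $(b_k)_{k\gs1}$ of non-negative integers, almost all zero. It represents $N=\sum_kb_kq_{k-1}$. Starting from $u_k=w_k=0$ for large $k$, we define
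\begin{equation}\label{rec}
w_k:=b_k-u_{k+1},\qquad u_k:=x_kw_k.
\end{equation}
Then
\begin{equation}\label{shift}
u_1=\sum_{k\gs1}(-1)^{k-1}b_k\delta_{k-1}\equiv N\alpha\pmod1.
\end{equation}

\subsection{Sudler products and the double sine function}
Let $0<x<1$ and $\omega=1/x$. The double sine function $S$ with periods $1,\omega$ (see \cite{KK,Ru,Sh}) is meromorphic and satisfies
\begin{equation}\label{fe}
S(z+1)=\frac{S(z)}{2\sin\pi xz},\qquad S(z+\omega)=\frac{S(z)}{2\sin\pi z}.
\end{equation}
For $0<z<1+\omega$ it is positive, with
\[
\log S(z)=\int_0^\infty\Big(\frac{\sinh\big((z-\frac{1+\omega}2)t\big)}{2\sinh(t/2)\sinh(\omega t/2)}-\frac{2z-1-\omega}{\omega t}\Big)\frac{dt}t.
\]
We define
\[
\Phi_x(w):=\log\frac{S(1)}{S(1+w)},\qquad-1<w<1/x,
\]
and use primes for derivatives in $w$. Thus $\Phi_x(0)=0$, and
\begin{gather}
\Phi_x(w)=\Phi_x(w-1)+\log(2\sin\pi xw)\qquad(0<w<1/x),\label{step}\\
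\Phi_x''(w)=\int_0^\infty\frac{t\sinh\big((\frac{\omega-1}2-w)t\big)}{2\sinh(t/2)\sinh(\omega t/2)}\,dt.\label{second}
\end{gather}
In particular, $\Phi_x$ is convex to the left of $(\omega-1)/2$ and concave to the right of it.

\begin{prop}\label{decomp}
Let $(b_k)$ be a digit sequence representing $N$, and assume that $-1<w_k<1/x_k$ for all $k$. Then
\[
\log P_N(\alpha)=\sum_{k\gs1}\Phi_{x_k}(w_k).
\]
\end{prop}

\begin{proof}
Define integers $N_k\gs0$, zero for large $k$, by $N_k=b_k+a_kN_{k+1}+N_{k+2}$. Then $N_1=N$, and downward induction gives $w_k=N_k-N_{k+1}/x_k$. Apply \eqref{fe} with $x=x_k$. The first equation gives $|S(1)/S(1+N_k)|=P_{N_k}(x_k)$. The second gives
\[
\Big|\frac{S(1+w_k)}{S(1+N_k)}\Big|=\prod_{j=1}^{N_{k+1}}\big|2\sin\pi(1+N_k-j/x_k)\big|=P_{N_{k+1}}(x_{k+1}).
\]
Hence $\log P_{N_k}(x_k)=\Phi_{x_k}(w_k)+\log P_{N_{k+1}}(x_{k+1})$, and we sum over $k$.
\end{proof}

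\begin{lem}\label{phi}
\begin{enumerate}[(i)]
\item We have $\Phi_x(w)=w\log(2\pi x)+\log\Gamma(1+w)-R_x(w)$, where
\[
R_x(w):=\int_0^\infty\Big(\frac{\sinh((w+\frac12)t)}{\sinh(t/2)}-2w-1\Big)\frac{dt}{t(e^{t/x}-1)}.
\]
Moreover, $R_x(w)=R_x(w-1)+2\sigma(xw)$ for $0\ls w<1/x$.
\item Let $x\ls1/5$ and $-1\ls w\ls0$. Then $|R_x'(w)|\ls0.011$, $|\partial_xR_x(w)|\ls0.013$, and
\[
R_x(w)=\frac{\zeta(2)}3x^2B_3(1+w)+\frac{\zeta(4)}{10}x^4B_5(1+w)+r_x(w)
\]
with $|r_x(w)|<10^{-7}$ and $|r_x'(w)|<6\cdot10^{-7}$.
\item Let $0.161\ls x\ls0.194$. Then $\Phi_x$ is convex on $(-1,2]$, and $\Phi_x'(w)\ls0.209+\psi(1+w)$ on $(-1,1.1]$. For $-0.25\ls w\ls1.1$ we have
\[
|\Phi_x'(w)|\ls1.1,\qquad|\partial_x\Phi_x(w)-w/x|\ls0.9.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The recursion follows from $\sinh((w+\frac12)t)-\sinh((w-\frac12)t)=2\cosh(wt)\sinh(t/2)$. So both sides of the first identity agree at $w=0$ and $w=1$. Their second derivatives agree by \eqref{second} and $\psi'(1+w)=\int_0^\infty te^{-wt}(e^t-1)^{-1}dt$.

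(ii) For $-1\ls w\ls0$ we have the Fourier expansion
\[
\frac{\sinh((w+\frac12)t)}{\sinh(t/2)}-2w-1=\sum_{n\gs1}\frac{2\sin2\pi nw}{\pi n}\,h\Big(\frac t{2\pi n}\Big),\qquad h(y):=\frac{y^2}{1+y^2}.
\]
Insert this into the integral and replace $t$ by $xt$. From $h(y)\ls y^2$ and $0\ls h'(y)\ls2y$ we get $|R_x'|\ls\zeta(2)x^2/6$ and $|\partial_xR_x|\ls\zeta(2)\zeta(3)x/\pi^3$. Further, $|h(y)-y^2+y^4|\ls y^6$. The terms $y^2-y^4$ produce the Bernoulli polynomials, and the remainder satisfies
\[
|r_x|\ls\frac{240\,\zeta(6)\zeta(7)}{\pi(2\pi)^6}x^6<0.0013\,x^6,\qquad|r_x'|\ls\frac{480\,\zeta(6)^2}{(2\pi)^6}x^6<0.0081\,x^6.
\]

(iii) Convexity holds because $\omega>5$. By (i) and (ii), we have $R_x'\gs-0.011$ and $-0.013\ls\partial_xR_x\ls0.9$ on $[-1,1.1]$. Also $0.011<\log2\pi x<0.198$. This gives the upper bound for $\Phi_x'$ and the bound for $\partial_x\Phi_x$. Finally, $\Phi_x'(-0.25)\gs\psi(0.75)>-1.1$ and $\Phi_x'(1.1)\ls0.209+\psi(2.1)<1.1$.
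\end{proof}

\begin{rmk}\label{numerics}
For $x\ls1/5$, parts (i) and (ii) express $\Phi_x(w)$ through elementary functions and $\log\Gamma$, with an error below $10^{-7}$. The numerical values below can be checked directly from this formula and the series
\[
\log\Gamma(2-v)=-(1-\gamma)v+\sum_{j\gs2}\frac{\zeta(j)-1}{j}v^j.
\]
\end{rmk}

\section{Proof of Theorems \ref{thm_window} and \ref{thm_rate}}\label{sec_upper}

We first bound the contribution of all partial quotients before a given position. We then exhibit six types of words, each occurrence of which lowers $\min P_N$ by a fixed factor. Finally, we show that every block with a large sum contains one of these words.

\subsection{A random digit}
For $k\gs1$ and $|w|<1$ let
\[
F_k(w):=\sum_{j=1}^k\Phi_{x_j}\Big((-1)^{k-j}\frac{\delta_{k-1}}{\delta_{j-1}}\,w\Big).
\]
This is the sum of the first $k$ terms in Proposition \ref{decomp} when $w_k=w$ and $b_1=\dots=b_{k-1}=0$. For $0<v\ls1/2$ put
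\[
U(v):=(1-v)\log\Gamma(1-v)+v\log\Gamma(2-v)=\gamma v-\sum_{j\gs2}\Big(\frac1{j-1}-\frac{\zeta(j)}j\Big)v^j.
\]
The brackets lie in $(0,1/j)$. Hence $0\ls U(v)\ls\gamma v$ and $|U'(v)|\ls1$.

\begin{lem}\label{rounding}
For every irrational $\alpha$, every $k\gs1$ and $0<v\ls1/2$,
\[
(1-v)F_k(-v)+vF_k(1-v)\ls U(v).
\]
\end{lem}

\begin{proof}
We have $\sinh((w+\frac12)t)/\sinh(t/2)=\cosh wt+\sinh(wt)\coth(t/2)$. By Lemma \ref{phi}(i), the even part of $\Phi_x(w)$ is therefore $\sigma(w)-\sigma(xw)$. The even part of $F_k(w)$ telescopes to $\sigma(w)-\sigma(\delta_{k-1}w)\ls\sigma(w)$.

Let $s\gs3$ be odd. Expanding $\coth(t/2)$ and $(e^{t/x}-1)^{-1}$ into exponentials, we find that the coefficient of $w^s$ in $\Phi_x(w)$ is
\[
-\frac1s\Big(\zeta(s)(1+x^s)+2\sum_{m,n\gs1}(n+m/x)^{-s}\Big).
\]
Put $Z_j:=\sum_{m,n\gs1}(n\delta_{j-1}+m\delta_{j-2})^{-s}$. Since $x_j=\delta_{j-1}/\delta_{j-2}$, the coefficient of $w^s$ in $F_k(w)-\log\Gamma(1+w)$ equals $-C_s$, where
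\[
C_s:=\frac{\delta_{k-1}^s}s\Big((-1)^{k-1}\zeta(s)+2\sum_{j=1}^k(-1)^{k-j}Z_j\Big).
\]
The sequence $(Z_j)$ is increasing, so $C_s\gs0$ for odd $k$. From $1=a_1\delta_0+\delta_1$ we get
\[
Z_1+\zeta(s)=\sum_{m\gs1,\,n\gs0}\big(m\delta_1+(n+ma_1)\delta_0\big)^{-s}\ls Z_2,
\]
so $C_s\gs0$ for even $k$ as well. Thus, for some real number $C$,
\[
F_k(w)\ls\log\Gamma(1+w)+Cw-\sum_{s\gs3\text{ odd}}C_sw^s,\qquad|w|<1.
\]
Let $w$ be equal to $-v$ with probability $1-v$ and to $1-v$ with probability $v$. Then $\E w=0$, and $\E w^s=v(1-v)((1-v)^{s-1}-v^{s-1})\gs0$ for odd $s$. Taking expectations proves the lemma.
\end{proof}

\subsection{Bad words}
We call the words in Table \ref{tab_bad} \emph{bad}. Suppose that $a_i\ldots a_j$ is bad. Let $b_i\ldots b_j$ be the digits listed next to it, compute $u_k,w_k$ for $i\ls k\ls j$ from \eqref{rec} with $u_{j+1}=0$, and set
\[
E:=\sum_{k=i}^j\Phi_{x_k}(w_k)+U(u_i).
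\]

\begin{table}[ht]
\centering
\begin{tabular}{lllr}
\toprule
&word&digits&$E(t_0)$\\
\midrule
(B1)&one letter $a\gs7$&$\lfloor a/7\rfloor$&\\
(B2)&$66$&$1^2$&$-0.00064$\\
(B3)&$(65)^8\,*$&$1^{15}\,0^2$&$-0.00114$\\
(B4)&$55\,(65)^6\,*$&$0^2\,1^{11}\,0^2$&$-0.00382$\\
(B5)&$55\,W_5\,(65)^5\,*$&$0^2\,1^9\,0^2\,1^9\,0^2$&$-0.00156$\\
(B6)&$55\,W_5W_4\,(65)^5\,*$&$0^4\,1^7\,0^2\,1^7\,0^2\,1^9\,0^2$&$-0.00007$\\
\bottomrule
\end{tabular}
\medskip
\caption{The bad words. The symbol $*$ stands for either $5$ or $6$. The last column is explained in the proof of Lemma \ref{energy} and is accurate to within $10^{-5}$.}\label{tab_bad}
\end{table}

\begin{lem}\label{energy}
For every occurrence of a bad word we have $0<u_i<1/2$ and $E\ls-10^{-5}a_i$.
\end{lem}

\begin{proof}
In case (B1) let $b=\lfloor a/7\rfloor\gs a/13$. Then $u_i=bx_i<1/7$, and \eqref{step} gives
\[
E\ls b\log(2\sin(\pi/7))+\gamma/7\ls-0.059\,b\ls-a/250.
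\]

In the other cases let $h$ be the last position with digit $1$, and put $t=x_h$. In case (B2) we have $1/7<t<t_0:=1/6$. In cases (B3)--(B6) we have $[0;6,5,7]<t<t_0:=[0;6,5,5]=26/161$. The positions after $h$ contribute nothing, so $E$ is a function $E(t)$ of $t$ alone. Throughout these ranges of $t$, and for $i\ls k<h$,
\[
x_k\in[0.161,0.194],\qquad u_k\in[-0.04,0.202],\qquad w_k\in[-0.202,1.04].
\]
Also $u_i>0$, because each digit string begins with an even number of zeros.

We claim that $E(t)$ is increasing. Let a dot denote $d/dt$. Then $\dot u_h=1$, and for $k<h$ we have $|\dot x_k|\ls25^{k-h}$ and $|\dot u_k|\ls1.04|\dot x_k|+0.2|\dot u_{k+1}|$. Hence $\sum_{k<h}|\dot x_k|\ls1/24$ and $\sum_{k\ls h}|\dot u_k|\ls1.31$. The term of $E$ with $k=h$ is $\log(2\sin\pi t)$, so Lemma \ref{phi}(iii) yields
\[
\dot E\gs\pi\cot(\pi/6)-1.1\cdot1.31-8/24>0.
\]

It remains to evaluate $E(t_0)$, where all $x_k$ and $w_k$ are explicit rationals. For (B2),
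\[
E(t_0)=\Phi_{6/37}(5/6)+U(5/37)\approx-0.0751347+0.0744920.
\]
The closest case is (B6), and Table \ref{tab_six} lists all of its terms, with the positions numbered from $1$. The three columns of values of $\Phi$ add up to $-0.0015021$, $0.0022537$ and $-0.0009121$. Moreover $u_1\approx0.0001568$ and $U(u_1)\approx0.0000905$. The total is $-0.0000700$, and by Remark \ref{numerics} the accumulated error is below $5\cdot10^{-6}$.

Cases (B3)--(B5) use the same entries. Each further pair of digits $1$ in a string adds $0.0735843-0.0787867$, to within $10^{-6}$. The last term is $U(0.1343760)\approx0.0740947$ for (B3), and $U(0.0050127)\approx0.0028889$ for (B4) and (B5). This gives the last column of Table \ref{tab_bad}, and the lemma follows.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{rrr|rrr|rrr}
\toprule
$k$&$w_k$&$\Phi_{x_k}(w_k)$&$k$&$w_k$&$\Phi_{x_k}(w_k)$&$k$&$w_k$&$\Phi_{x_k}(w_k)$\\
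\midrule
31&$1.0000000$&$-0.0287036$&20&$0.9949873$&$-0.0304500$&11&$0.9949873$&$-0.0304500$\\
30&$0.8385093$&$0.0624712$&19&$0.8393248$&$0.0628004$&10&$0.8393248$&$0.0628004$\\
29&$0.8375451$&$-0.0774675$&18&$0.8373869$&$-0.0775074$&9&$0.8373869$&$-0.0775074$\\
28&$0.8647756$&$0.0732308$&17&$0.8648011$&$0.0732415$&8&$0.8648011$&$0.0732415$\\
27&$0.8324550$&$-0.0787457$&16&$0.8324501$&$-0.0787470$&7&$0.8324501$&$-0.0787470$\\
26&$0.8655974$&$0.0735733$&15&$0.8655982$&$0.0735736$&6&$0.8655982$&$0.0735736$\\
25&$0.8322958$&$-0.0787855$&14&$0.8322956$&$-0.0787855$&5&$0.8322956$&$-0.0787855$\\
24&$0.8656232$&$0.0735840$&13&$-0.1343768$&$0.0679326$&4&$-0.1343768$&$0.0679326$\\
23&$0.8322908$&$-0.0787867$&12&$0.0260347$&$-0.0098045$&3&$0.0260347$&$-0.0143044$\\
22&$-0.1343760$&$0.0679321$&&&&2&$-0.0042034$&$0.0016568$\\
21&$0.0260345$&$-0.0098045$&&&&1&$0.0008144$&$-0.0003227$\\
\bottomrule
\end{tabular}
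\medskip
\caption{The terms for the word (B6), with $x_{31}=26/161$ and $x_k=1/(a_k+x_{k+1})$.}\label{tab_six}
\end{table}

Let $\mathcal B_n$ be the set of all $i$ such that $a_i\ldots a_j$ is bad for some $j\ls n$.

\begin{prop}\label{adding}
For every irrational $\alpha$ and every $n\gs1$,
\[
\min_{0\ls N<q_n}\log P_N(\alpha)\ls-10^{-7}\sum_{i\in\mathcal B_n}a_i.
\]
\end{prop}

\begin{proof}
To an occurrence $a_i\ldots a_j$ of a bad word we attach a random integer $N$. Its digits $b_i,\dots,b_j$ are those of Table \ref{tab_bad}. If $i\gs2$, we put $b_{i-1}=1$ with probability $v=u_i$, and $b_{i-1}=0$ otherwise. All other digits are zero. For $i\gs2$ the variable $w_{i-1}=b_{i-1}-v$ has mean zero, and so does its constant multiple $u_1$. Proposition \ref{decomp} and Lemmas \ref{rounding} and \ref{energy} give
\begin{equation}\label{single}
\E\log P_N(\alpha)\ls E\ls-10^{-5}a_i.
\end{equation}
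For $i=1$ the same holds because $U\gs0$.

Choose a residue class modulo $35$ that carries at least $1/35$ of $\sum_{i\in\mathcal B_n}a_i$. For each element of $\mathcal B_n$ in this class, fix a bad word that starts there and ends by position $n$. Let $N^{(1)},\dots,N^{(m)}$ be the attached random integers, in order of position and chosen independently. Bad words have length at most $33$. So if the first word ends at $j$, the digits of $M:=N^{(2)}+\dots+N^{(m)}$ are supported on $k\gs j+2$.

All digits satisfy $b_k\ls a_k$. By \eqref{cf} we get $N^{(1)}\ls q_j+q_{j-1}-1<q_{j+1}$. By \eqref{shift}, $M\alpha\equiv\xi\pmod1$, where $\xi$ is independent of $N^{(1)}$ and $\E\xi=0$. Summing the positive and negative terms of \eqref{shift} separately and using \eqref{cf}, we see that $|\xi|<\delta_j$. Now
\[
\log P_{N^{(1)}+M}(\alpha)=\log P_M(\alpha)+\sum_{r=1}^{N^{(1)}}\log|2\sin\pi(r\alpha+\xi)|.
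\]
Since $\|r\alpha\|\gs\delta_j$, each summand is concave in $\xi$ on $(-\delta_j,\delta_j)$. By Jensen's inequality,
\[
\E\log P_{N^{(1)}+M}(\alpha)\ls\E\log P_M(\alpha)+\E\log P_{N^{(1)}}(\alpha).
\]
Iterating this and applying \eqref{single}, we find that $N=N^{(1)}+\dots+N^{(m)}$ satisfies
\[
\E\log P_N(\alpha)\ls-\frac{10^{-5}}{35}\sum_{i\in\mathcal B_n}a_i.
\]
The digits of $N$ vanish beyond position $n$ and satisfy $b_n\ls a_n-1$. Hence $N<q_n$ by \eqref{cf}.
\end{proof}

\subsection{Blocks without bad words}
We give the letter $a$ the \emph{weight} $29a-158$, and a word the sum of the weights of its letters. So $6$ has weight $16$, $5$ has weight $-13$, smaller letters have weight at most $-42$, and $W_m$ has weight $3m-13$.

\begin{lem}\label{words}
A finite word that contains no bad word has weight at most $39$.
\end{lem}

\begin{proof}
All letters are at most $6$, so we may assume that the word begins and ends with $6$. By (B2), consecutive sixes are separated by a non-empty word. Delete each such separator other than $5$ and $55$. Every deleted separator has weight at most $-39$, so it suffices to treat a single remaining piece. A piece has the form
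\[
W_{m_1}\cdots W_{m_{r-1}}(65)^{m_r}6,\qquad m_1,\dots,m_{r-1}\gs1,\quad m_r\gs0,
\]
and its weight is $29+\sum_{\nu=1}^r(3m_\nu-13)$.

Each factor $(65)^{m_\nu}$ is followed by $5$ or $6$, and for $\nu\gs2$ it is preceded by $55$. Hence $m_1\ls7$ by (B3), and $m_\nu\ls5$ for $\nu\gs2$ by (B4). By (B5) and (B6), the sequence $m_2,\dots,m_r$ contains neither $5,5$ nor $5,4,5$. In this sequence an entry $5$ contributes $2$, an entry $4$ contributes $-1$, and a smaller entry contributes at most $-4$. So the entries between two consecutive fives contribute at most $-2$, and $\sum_{\nu\gs2}(3m_\nu-13)\ls2$. The weight of the piece is therefore at most $29+8+2=39$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rate}]
Let $I\subseteq\{1,\dots,n\}$ be an interval with $d$ elements in $\mathcal B_n$. Removing them leaves at most $d+1$ intervals without bad words. By Lemma \ref{words},
\[
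\sum_{k\in I}(a_k-\kappa)\ls(d+1)\frac{39}{29}+\sum_{i\in I\cap\mathcal B_n}(a_i-\kappa)\ls\frac{39}{29}+\sum_{i\in I\cap\mathcal B_n}a_i.
\]
Thus $X_n\ls\sum_{i\in\mathcal B_n}a_i$, and Proposition \ref{adding} gives the bound for the minimum.

By the reflection and transfer principles of Aistleitner and Borda \cite[Propositions 2 and 3]{AB}, every irrational $\alpha$ satisfies
\begin{equation}\label{reflection}
\log\max_{0\ls N<q_n}P_N(\alpha)+\log\min_{0\ls N<q_n}P_N(\alpha)=\log q_n+\mathcal O(\log A_n)
\end{equation}
with an absolute implied constant. Intervals of length one show that $A_n\ls X_n+8$. The bound for the maximum follows after decreasing $c$.

Finally, suppose that $a_1+\dots+a_n\gs(\kappa+\varepsilon)n$ for infinitely many $n$. For all large such $n$ we have $X_n\gg_\varepsilon a_1+\dots+a_n\gs\log q_n$. Then the minimum is at most $q_n^{-\eta}$ and the maximum is at least $q_n^{1+\eta}$, for some $\eta=\eta(\varepsilon)>0$. This proves the last assertion.
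\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_window}]
The hypothesis provides infinitely many disjoint intervals, each of which contributes at least $1/29$ in the definition of $X_n$. So $X_n\to\infty$, and \eqref{main} follows from Theorem \ref{thm_rate}.
\end{proof}

\section{Proof of Theorem \ref{thm_positive}}\label{sec_lower}

In this section $\alpha$ is as in Theorem \ref{thm_positive}. All $a_k$ are $5$ or $6$, and $66$ does not occur. The recursion $x_k=1/(a_k+x_{k+1})$ and Lemma \ref{phi} give the following ranges:
\begin{equation}\label{ranges}
\begin{array}{c|c|c}
a_ka_{k+1}&x_k&-\Phi_{x_k}'(0)\\ \hline
65&[0.161453,\,0.161485]&[0.56981,\,0.57002]\\
56&[0.193742,\,0.193744]&[0.39082,\,0.39084]\\
55&[0.192539,\,0.192585]&[0.39669,\,0.39694]
\end{array}
\end{equation}
We first show that only the digits $0$ and $1$ matter. We then add a telescoping sum to the decomposition, a device familiar from ergodic optimization, and estimate each maximal string of ones separately.

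\subsection{Reduction to the digits $0$ and $1$}

\begin{lem}\label{binary}
For every $N\gs0$ there is a digit sequence with values in $\{0,1\}$ such that
\[
\log P_N(\alpha)\gs\sum_{k\gs1}\Phi_{x_k}(w_k).
\]
\end{lem}

\begin{proof}
Put $D_k:=[-\frac12,\frac1{x_k}-\frac12)$. Define $V_0:=0$ and, for real $u$,
\[
V_k(u):=\min\big\{\Phi_{x_k}(w)+V_{k-1}(x_kw):\ w=b-u\in D_k,\ b\in\mathbb Z\big\}.
\]
Given $N$, let $N_1=N$ and $N_{k+1}=\lfloor(N_k+\frac12)x_k\rfloor$, which vanishes for large $k$. Then $w_k=N_k-N_{k+1}/x_k$ lies in $D_k$, and $b_k=N_k-a_kN_{k+1}-N_{k+2}=w_k+x_{k+1}w_{k+1}$ is an integer larger than $-1$. So Proposition \ref{decomp} applies, and $\log P_N(\alpha)\gs V_k(0)$ for large $k$.

Let $J:=[-0.1,0.25]$. If $v\in J$ and $b\in\{0,1\}$, then $b-v\in[-0.25,1.1]$ and $x_k(b-v)\in J$. It is therefore enough to prove the first of the following two statements for all $k$.
\begin{enumerate}[(a)]
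\item For $v\in J$, the minimum defining $V_k(v)$ is attained with $b\in\{0,1\}$.
\item For $v\in[0.12,0.22]$ and all real $u$, we have $V_k(v)\ls V_k(u)+0.4$.
\end{enumerate}
We prove both by induction, noting that (b) is trivial for $k=0$. Write $x=x_k$ and $\Phi=\Phi_x$. By (a) for the smaller indices and Lemma \ref{phi}(iii), $V_{k-1}$ is Lipschitz on $J$ with constant $\Lambda=1.1/(1-0.194)$, and $x\Lambda<0.265$.

For (a), let $v\in J$ and $b-v\in D_k$, so that $b\gs0$. If $b\gs2$, then \eqref{step} gives
\[
\Phi(b-v)-\Phi(1-v)=\log\prod_{r=2}^b2\sin\pi x(r-v).
\]
The factors with $r=2,3,4$ exceed $1.54$, $1.89$ and $1.19$ respectively. Since $x(b-v)<1-x/2$, at most one later factor is below $1$, and it exceeds $2\sin(\pi x/2)>1/2$. So the difference is at least $\log1.54>0.4$. As $x(1-v)\in[0.12,0.22]$, statement (b) for $k-1$ shows that the digit $1$ gives a smaller value than $b$.

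For (b), let $w$ attain the minimum for $V_k(u)$, and put $w'=1-v\in[0.78,0.88]$. Then $xw'\in[0.12,0.22]$ and
\[
V_k(v)-V_k(u)\ls\Phi(w')-\Phi(w)+V_{k-1}(xw')-V_{k-1}(xw).
\]
Suppose first that $w\gs w'$. Lemma \ref{phi} gives $\Phi'(0.78)>0$, so $\Phi$ increases from $w'$ up to its inflection point, and it is concave afterwards. By \eqref{fe} and Lemma \ref{phi}(i),
\[
\Phi(\tfrac1x-\tfrac12)=\Phi(-\tfrac12)+\log2=\tfrac12\log(2/x)>\Phi(1)\gs\Phi(w').
\]
Hence $\Phi(w)\gs\Phi(w')$, and the claim follows from (b) for $k-1$. If $w<w'$, then $xw\in J$. The Lipschitz bound and Lemma \ref{phi}(iii) give $V_k(v)-V_k(u)\ls g(w')-g(w)$, where $g(y):=0.474\,y+\log\Gamma(1+y)$. This convex function satisfies $g(w')\ls g(0.88)<0.38$ and $\min g>-0.01$, which proves (b).
\end{proof}

\subsection{Local costs}
Fix a digit sequence with values in $\{0,1\}$. We extend it to all $k\in\mathbb Z$ by $a_k=5$ and $b_k=0$ for $k\ls0$, and we extend $x_k,u_k,w_k$ by their recursions. Then \eqref{ranges} holds for all $k$, and $-0.04\ls u_k\ls0.202$. Consequently
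\begin{equation}\label{urange}
u_k\ls0.0078\ \text{ if }b_k=0,\qquad
u_k\gs\begin{cases}0.1288&\text{if }b_k=1,\ a_k=6,\\0.1536&\text{if }b_k=1,\ a_k=5.\end{cases}
\end{equation}

Let $(d_k)$ be the bounded solution of $d_k=-\Phi_{x_k}'(0)-x_kd_{k-1}$. This recursion is a contraction, and by \eqref{ranges} it preserves the ranges
\[
d_k\in[0.2894,0.3413]\ \text{ if }a_k=5,\qquad d_k\in[0.5146,0.5233]\ \text{ if }a_k=6.
\]
So these ranges hold for all $k$. If $a_i=6$, a few more steps of the recursion give
\begin{equation}\label{dbounds}
d_{i-1}\gs\begin{cases}0.3246&\text{if $a_i$ is preceded by }55,\\0.3331&\text{if $a_i$ is preceded by }655,\\0.2908&\text{if $a_i$ is preceded by }65565.\end{cases}
\end{equation}
Put $\lambda_5:=0.188$ and $\lambda_6:=0.3805$. Let $\theta_k:=d_{k-1}$ if $b_k=0$, and $\theta_k:=-\lambda_{a_k}$ if $b_k=1$. We define
\[
c_k:=\Phi_{x_k}(w_k)+\theta_ku_k-\theta_{k+1}u_{k+1},\qquad Q_k(w):=\Phi_{x_k}(w)-\Phi_{x_k}'(0)w.
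\]
Then $\sum_{k\in\mathbb Z}c_k=\sum_{k\in\mathbb Z}\Phi_{x_k}(w_k)$. The function $Q_k$ is convex on $(-1,2]$, with minimum $Q_k(0)=0$.

\begin{lem}\label{local}
Write $v=u_{k+1}$.
\begin{enumerate}[(i)]
\item If $b_kb_{k+1}=00$, then $c_k=Q_k(-v)\gs0$.
\item If $b_kb_{k+1}=01$, then $c_k=Q_k(-v)+(d_k+\lambda_{a_{k+1}})v$.
\item If $b_kb_{k+1}=11$, then $c_k\gs-0.09839$, $c_k\gs0.09317$ or $c_k\gs0.051$, according as $a_ka_{k+1}$ is $65$, $56$ or $55$. In the case $56$ we have $c_k\gs0.09335$ if $v\gs0.16$.
\item Let $b_kb_{k+1}=10$. If $a_k=5$, then $c_k\gs0.086$. If $a_k=6$, then $c_k\gs-0.09035-sv$ for some $s\in[0.79,0.805]$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from the recursion for $d_k$. In (iii),
\[
c_k=\Phi_{x_k}(1-v)-\lambda_{a_k}x_k(1-v)+\lambda_{a_{k+1}}v.
\]
By Lemma \ref{phi}(iii) this is increasing in $x_k$ and convex in $v$. So we may take the left endpoint in \eqref{ranges} and bound the function from below by a tangent, on the range given by \eqref{urange} and $v\ls0.202$. The four claims follow from these rounded values:
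\[
\begin{array}{c|cccc}
a_ka_{k+1}&65&56&55&56\\ \hline
v&0.1677&0.1344&0.202&0.16\\
\text{value}&-0.0983885&0.093178&0.0512&0.093354\\
\text{slope}&-0.000034&0.00005&-0.15&0.014
\end{array}
\]

In (iv) we have $c_k=\Phi_{x_k}(1-v)-\lambda_{a_k}x_k(1-v)-d_kv$. The tangent at $v=0$ gives
\[
c_k\gs\log(2\sin\pi x_k)-\lambda_{a_k}x_k-sv,\qquad s=\Phi_{x_k}'(1)-\lambda_{a_k}x_k+d_k.
\]
If $a_k=6$, the constant term is at least $-0.09035$ and $\Phi_{x_k}'(1)\in[0.3427,0.3429]$, whence $s\in[0.79,0.805]$. If $a_k=5$, the constant term is at least $0.0924$ and $\Phi_{x_k}'(1)\in[0.477,0.483]$, whence $0<s<0.79$. In this case we conclude with $v\ls0.0078$.
\end{proof}

\subsection{Runs of ones}

\begin{prop}\label{nonneg}
We have $\sum_{k\in\mathbb Z}c_k\gs0$.
\end{prop}

\begin{proof}
A \emph{run} is a maximal interval $[i,j]$ on which $b_k=1$. Let $j'<i$ be the end of the preceding run, with $j'=-\infty$ if there is none. Put $\tau_6:=-0.09035$ and $\tau_5:=0.085$. The \emph{cost} of the run is $H+G$, where
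\[
H:=\tau_{a_j}+\sum_{k=i}^{j-1}c_k,\qquad G:=\sum_{j'<k<i}c_k+(c_{j'}-\tau_{a_{j'}}),
\]
and the last bracket is omitted if $j'=-\infty$. The costs of all runs add up to $\sum_kc_k$.

We call the run \emph{linked} if $j'=i-3$ and $a_{j'}=6$. Let $\rho:=0.0303$ for a linked run and $\rho:=0.00115$ otherwise. With $v=u_i$, we claim that
\begin{equation}\label{gap}
G\gs Q_{i-1}(-v)+\min\{Q_{i-2}(x_{i-1}v),\,0.001\}+(d_{i-1}+\lambda_{a_i}-\rho)\,v.
\end{equation}
The term $c_{i-1}$ is given by Lemma \ref{local}(ii). If $j'=i-2$, then $u_{j'+1}=-x_{i-1}v$, and Lemma \ref{local}(iv) gives $c_{j'}-\tau_{a_{j'}}\gs0.001$. If $j'<i-2$, then $c_{i-2}=Q_{i-2}(x_{i-1}v)$, and the $c_k$ with $j'<k<i-2$ are non-negative. The bracket $c_{j'}-\tau_{a_{j'}}$ can be negative only if $a_{j'}=6$ and $u_{j'+1}>0$. In that case $i-1-j'$ is even, and the bracket is at least $-0.805\cdot0.194^{\,i-1-j'}v\gs-\rho v$. This proves \eqref{gap}.

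The right-hand side of \eqref{gap} increases with $v$. If $a_i=6$, then \eqref{urange} gives $Q_{i-1}(-v)\gs0.014$ and $G\gs0.096$. If $a_i=5$, it gives $Q_{i-1}(-v)\gs0.02$ and $G\gs0.088$.

We say that a run has \emph{type $m$} if $a_i\ldots a_j=(65)^{m-1}6$. The hypothesis on $\alpha$ forces $m\ls5$.

\smallskip
\emph{Runs without a type.} Suppose that $a_i\ldots a_j$ contains $e$ sixes and $p$ occurrences of $55$, so that $e\ls5(p+1)$. We pair each six at a position $k>i$ with the five before it. Lemma \ref{local}(iii) then gives
\[
H+G\gs-0.00522\,e+0.051\,p+\begin{cases}0.008&(a_j=6)\\0.085&(a_j=5)\end{cases}\;+\;\begin{cases}0.002&(a_i=6)\\0.088&(a_i=5).\end{cases}
\]
Either $p\gs1$, or one of $a_i,a_j$ equals $5$. In both cases the cost exceeds $0.004$.

\smallskip
\emph{Runs of type $m$.} Here $u_j\gs0.161453\,(1-0.0078)>0.16$. At every other six of the run, $u_k=x_k(1-x_{k+1}(1-u_{k+2}))$. By \eqref{ranges} and induction we get $v\gs0.134375$. At this value of $v$ the first two terms of \eqref{gap} are at least $0.015414$ and $0.000529$. Hence
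\[
G\gs0.015943+0.134375\,(d_{i-1}+0.3805-\rho).
\]
Lemma \ref{local}(iii), with its last assertion applied to $k=j-1$, gives
\[
H\gs-0.10079\quad(m\ls3),\qquad H\gs-0.10583\quad(m=4),\qquad H\gs-0.11105\quad(m=5).
\]
A linked run with a type is preceded by $655$. A run of type $5$ covers the sixes of a word $W_5$, so it is also preceded by $655$. A run of type $4$ is preceded by $55$, unless it covers the last four sixes of a word $W_5$; in that case it is preceded by $65565$ and is not linked. With \eqref{dbounds} we obtain the following lower bounds.
\begin{center}
\begin{tabular}{lrr}
\toprule
run&$G$&cost\\
\midrule
type at most $3$&$0.10580$&$0.0050$\\
type $4$, last four sixes of a $W_5$&$0.10599$&$0.0001$\\
type $4$, preceded by $55$, not linked&$0.11053$&$0.0047$\\
type $4$, linked&$0.10776$&$0.0019$\\
type $5$, not linked&$0.11167$&$0.0006$\\
type $5$, linked&$0.10776$&$-0.0033$\\
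\bottomrule
\end{tabular}
\end{center}

So only a linked run of type $5$ can have negative cost. Such a run lies in the last word of a block $W_4W_4W_5$, and the preceding run ends at the last six of the second $W_4$. That run has cost at least $0.004$, unless it is linked and of type $4$. In the latter case a further run ends at the last six of the first $W_4$, and these two runs together have cost at least $2\cdot0.0019>0.0033$. Thus each negative cost is outweighed by runs that end in the two words $W_4$ of the same block. Distinct words $W_5$ belong to disjoint blocks, so the total is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_positive}]
By Lemma \ref{phi}(iii), the terms added for $k\ls0$ satisfy
\[
\sum_{k\ls0}|\Phi_{x_k}(w_k)|\ls\frac{1.1\cdot0.202}{1-0.194}<\log\frac43.
\]
Lemma \ref{binary} and Proposition \ref{nonneg} now give $P_N(\alpha)\gs3/4$ for all $N$. For $q_{n-1}\ls N<q_n$, it follows from \eqref{reflection} that $P_N(\alpha)\ll q_n\ls7N$.
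\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec_cor}

By Theorem \ref{thm_rate}, the upper mean of the partial quotients of any $\alpha\in\mathcal S$ is at most $158/29$. The bound for the geometric mean follows from this, because $\log a\ls\log5+(a-5)\log(6/5)$ for all positive integers $a$. By Theorem \ref{thm_positive} we have $\alpha^*\in\mathcal S$. Its period consists of $13$ sixes and $16$ fives, so both bounds are attained.

Now let $\alpha\in\mathcal S$ be a quadratic irrational whose period has weight $0$. By Proposition \ref{adding}, its periodic part contains no bad word. Cut this part into pieces as in the proof of Lemma \ref{words}. A deleted separator other than $555$ has weight at most $-42$. If a piece is followed by $555$, the restrictions in that proof hold with $m_r+1$ in place of $m_r$, so the piece has weight at most $36$. Hence any deleted separator would make the weight of the period negative. The periodic part is therefore a concatenation of words $W_m$ with $m\ls5$. Weight $0$ then forces $W_5$ to occur, with exactly $W_4W_4$ between consecutive occurrences. This proves (i).

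The upper bound in (ii) is Theorem \ref{thm_window}. The lower bound holds because the sums of $\ell$ consecutive partial quotients of $\alpha^*$ have mean $158\ell/29$. The bounds agree exactly when the least non-negative residue of $16\ell$ modulo $29$ is at least $11$.

For (iii), Theorem \ref{thm_window} gives $K_\ell\ls7$. For $\ell\gs3$, the number $[0;\overline{W_15^{\ell-3}}]$ has minimal period length $\ell$ and lies in $\mathcal S$ by Theorem \ref{thm_positive}. Hence $K_\ell=7$.\qed

\end{document}
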